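\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds on the functionality of box intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev proved that interval graphs have functionality at most~$8$, while box intersection graphs in $\R^3$ have unbounded functionality. We obtain tight bounds in every dimension. The maximum functionality of an interval graph is exactly~$4$, and for every fixed $d\ge2$ the maximum functionality of an intersection graph of $n$ boxes in $\R^d$ is $\Theta\big((\log n/\log\log n)^{d-1}\big)$.
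\end{abstract}

\section{Introduction}

The functionality of a vertex measures how many other vertices are needed to determine its neighbourhood. The resulting graph parameter, defined by Alecu, Atminas and Lozin~\cite{AAL}, is bounded in every class of bounded degeneracy, clique-width or twin-width. Its study for box intersection graphs was begun by Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev~\cite{DLMSZ}. Write $f_d(n)$ for the maximum functionality of an intersection graph of $n$ boxes in $\R^d$. They proved that $f_1(n)\le8$ and that $f_3$ is unbounded, their construction giving $f_3(n)=\Omega(\log n/\log\log n)$, and they asked what happens in the plane. Dvo\v{r}\'ak et al.~\cite{DFOPSV} later bounded the functionality of all $n$-vertex graphs by $O(\sqrt{n\log n})$. We know of no earlier polylogarithmic upper bound on $f_d$ for any $d\ge2$.

We first settle the one-dimensional case: every interval graph has functionality at most~$4$, and some interval graph attains this value. We then show that
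\[
f_d(n)=\Theta\left(\Big(\frac{\log n}{\log\log n}\Big)^{d-1}\right)\qquad\text{for every fixed } d\ge2 .
\]

The same expression is known from Zarankiewicz's problem. It is the order of the largest average degree of a $K_{2,2}$-free incidence graph of $n$ points and $n$ boxes in $\R^d$, by a construction of Chazelle~\cite{Cha} and a theorem of Chan and Har-Peled~\cite{CH}. Neither result applies directly to $f_d$. The graphs we have to bound may be dense, and even in an interval graph every two neighbourhoods may differ in polynomially many vertices~\cite{DLMSZ,DFOPSV}. We therefore replace the number of edges by a quantity which agrees with it on $K_{2,2}$-free graphs, controls functionality, and remains small on all box intersection graphs. In the other direction, the method of~\cite{DLMSZ} spends one dimension on making the boxes of an incidence graph disjoint, so it cannot get beyond the exponent $d-2$. We save this dimension by representing each box as the difference of two vertices.

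Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:int} deals with interval graphs. The upper and lower bounds for $d\ge2$ are proved in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:con} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, $[k]=\{1,\dots,k\}$, and logarithms are binary. Constants hidden in asymptotic notation depend only on~$d$.

A vertex $x$ is a \emph{function} of a set $S\subseteq V(G)\setminus\{x\}$ if, for vertices $v\notin S\cup\{x\}$, the set $N(v)\cap S$ determines whether $v$ is adjacent to~$x$. The \emph{functionality} $\fun(x)$ is the least size of such a set. In particular, $\fun(x)\le\deg(x)$. The \emph{functionality of $G$} is the least $k$ such that every non-empty induced subgraph has a vertex whose functionality in that subgraph is at most~$k$.

A \emph{test pair} for $x$ is a pair $(u,v)$ with $u\in N(x)$ and $v\notin N(x)\cup\{x\}$. A vertex $y\ne x$ \emph{resolves} this pair if $y\in\{u,v\}$ or $y$ is adjacent to exactly one of $u,v$. The following is a restatement of the definition, used also in~\cite{DLMSZ,DFOPSV}.

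\begin{lemma}\label{lem:test}
A vertex $x$ is a function of $S$ if and only if every test pair for $x$ is resolved by a vertex of~$S$. Hence, if $x$ has $K$ test pairs and no vertex resolves more than $c$ of them, then $\fun(x)\ge K/c$.
\end{lemma}

A \emph{box} is a set $x=\prod_{i=1}^d[l_i(x),r_i(x)]$, and we identify the vertices of a box intersection graph with their boxes. We allow $l_i(x)=r_i(x)$. This does not change the class of graphs: a slight enlargement preserves the intersection graph, and can make all $2n$ endpoints in each coordinate distinct.

The \emph{lower gap} and the \emph{upper gap} of two boxes $u,v$ in coordinate $i$ are, respectively,
\[
\big[\min\{l_i(u),l_i(v)\},\max\{l_i(u),l_i(v)\}\big)\quad\text{and}\quad
\big(\min\{r_i(u),r_i(v)\},\max\{r_i(u),r_i(v)\}\big].
\]
Disjoint boxes are disjoint in some coordinate. Therefore, \emph{if a box $y$ meets exactly one of $u,v$, then in some coordinate $i$ either $r_i(y)$ lies in their lower gap or $l_i(y)$ lies in their upper gap.} Both of our constructions use this observation throughout.

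\section{The maximum functionality of interval graphs is 4}\label{sec:int}

As in~\cite{DLMSZ}, we look for an interval that is nearly the intersection of two others, and find it by discarding extreme intervals and counting.

\begin{lemma}\label{lem:four}
Every interval graph has a vertex of functionality at most~$4$.
\end{lemma}

\begin{proof}
Let there be $n$ intervals. We may assume that all degrees are at least~$5$. Let $\alpha(x)$ and $\beta(x)$ be the numbers of intervals lying entirely to the left and entirely to the right of~$x$, so that $0\le\alpha(x),\beta(x)\le n-6$. Partition the intervals into \emph{left groups} according to $\lfloor\alpha(x)/2\rfloor$, and into \emph{right groups} according to $\lfloor\beta(x)/2\rfloor$. Mark one interval with the largest right endpoint in each left group, and one with the smallest left endpoint in each right group. There are at most $n-4$ groups altogether, so some interval $x$ is unmarked.

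Let $y$ and $z$ be the intervals marked for the left and the right group of~$x$. The sets of intervals to the left of $x$ and of $y$ are nested, so they differ in at most one interval. The same holds for the sets of intervals to the right of $x$ and of~$z$. Consider any interval $v$ other than $x,y,z$ and these at most two exceptions.

If $v$ is to the left of $x$, it misses $y$, and if it is to the right of $x$, it misses~$z$. If $v$ meets $x$, then it is not to the left of $y$; nor is it to the right of $y$, because $y$ ends no earlier than~$x$. So $v$ meets $y$, and similarly~$z$. Thus $v$ meets $x$ exactly when it meets both $y$ and $z$, and $\fun(x)\le4$.
\end{proof}

\begin{lemma}\label{lem:example}
There is an interval graph in which every vertex has functionality at least~$4$.
\end{lemma}

\begin{proof}
We make no attempt to keep the graph small. Let $t=100^{45}$, $D=8t+8$ and $N=100Dt$. Put $\varphi(k)=k$ for $k<t$ and $\varphi(k)=10Dk$ for $k\ge t$. There are three kinds of intervals.
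\begin{itemize}
\item The \emph{left intervals} are
\[
b_{i,a}=[\,i,\varphi(4i+5a)\,]\quad(i\in[t],\ 0\le a\le3)\qquad\text{and}\qquad g_h=[\,100^{5h},t+e_h\,]\quad(h\in[8]),
\]
where $(e_1,\dots,e_8)=(0,2,4,6,8,1,3,5)$. Their right endpoints are distinct. Let $F$ be the set of the endpoints $\varphi(4i+5a)$ with $4i+5a\ge t$. It consists of at most $4t$ multiples of $10D$, all between $10Dt$ and $41Dt$.
\item The \emph{right intervals} are the images of the left ones under the reflection $z\mapsto N-z$.
\item The \emph{odd middle intervals} are $[i,i+4]$ for odd $i$ with $t+3\le i\le N-t-7$. The \emph{even middle intervals} join, for each $k$, the $k$th smallest even number in $[t+2,N-t-10]\setminus(N-F)$ to the $k$th smallest even number in $[t+10,N-t-2]\setminus F$.
\end{itemize}
The family is invariant under the reflection. Since all of $F$ precedes all of $N-F$, the even middle intervals have lengths between $8$ and $8+2|F|\le D$.

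Each integer $j$ with $t\le j\le N-t-2$ is the right endpoint of exactly one interval~$\rho_j$, and no interval ends at $N-t-1$. The length of $\rho_j$ is at least $4$, and at least $8$ if $j$ is even. Moreover,
\begin{equation}\label{eq:zig}
\text{among }\rho_j,\dots,\rho_{j+3},\text{ both intervals of even index begin before both of odd index.}
\end{equation}
Indeed, if both intervals of odd index are middle intervals, they begin at $j-4$ or later, whereas the other two begin at $j-5$ or earlier. Otherwise one odd index is at most $t+5$. Then the intervals of even index are among $g_1,\dots,g_5$, which begin before every $\rho_k$ with $k$ odd. Symmetrically, each integer $j$ with $t+2\le j\le N-t$ is the left endpoint of exactly one interval $\lambda_j$, and the reflected statements hold for these.

By Lemma~\ref{lem:test}, it suffices to give each interval $x$ four test pairs such that no vertex resolves two of them. By symmetry we may ignore the right intervals.

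\medskip\noindent\emph{Case 1: $x=b_{i,a}$ with $j:=4i+5a<t$.}
Take the pairs $(b_{j,k},b_{j+1,k})$ for $0\le k\le3$. Their lower gap is $[j,j+1)$, and only $x$ ends there. Their upper gaps $(\varphi(4j+5k),\varphi(4j+5k+4)]$ are pairwise disjoint, and none of the eight intervals begins in them. So no vertex resolves two pairs.

\medskip\noindent\emph{Case 2: $x$ is any other left interval.}
We find a segment $Z$ containing four neighbours and four non-neighbours of $x$ such that every interval other than $x$ with an endpoint in $Z$ meets at most one of these eight. An interval with no endpoint in $Z$ meets all eight or none, so any matching of the four neighbours with the four non-neighbours gives the required pairs.

If $x$ ends at $c\in F$, take $Z=[c-9D,c+9D]$ and the odd middle intervals beginning at $c+1\pm2kD$, $k\in[4]$. Apart from $x$, only middle intervals have an endpoint in $Z$, and these have length at most~$D$.

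If $x=g_h$, let $c=100^{5h}$. Take $Z=[100^{-4}c,\,4\cdot100^4c]$ and the intervals $b_{i,0}=[i,4i]$ with $i=100^{\pm k}c$, $k\in[4]$. An interval other than $x$ with an endpoint in $Z$ is some $b_{i,a}$ with $4i+15<t$, so it lies in $[i,19i]$. To meet two of the eight intervals, the ratio of its endpoints would have to be at least~$25$.

\medskip\noindent\emph{Case 3: $x=[i,j]$ is a middle interval.}
Take the pairs
\[
(\lambda_{j-1},\lambda_{j+1}),\quad(\lambda_j,\lambda_{j+2}),\quad(\rho_{i+1},\rho_{i-1}),\quad(\rho_i,\rho_{i-2}).
\]
A vertex resolving the first pair belongs to it, ends at $j-1$, or begins in its upper gap. A vertex resolving the second belongs to it, ends at $j+1$, or begins in its upper gap. The two upper gaps are disjoint by the reflection of~\eqref{eq:zig}, and they lie to the right of $j+2$. An interval ending at $j\pm1$ begins at $j-3$ or earlier. Hence no vertex resolves both of the first two pairs, and by symmetry none resolves both of the last two.

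Finally, suppose that $y$ resolves one of the first two pairs and one of the last two. Then $y$ ends at $j\pm1$ or begins at $j-1$ or later, and also $y$ begins at $i\pm1$ or ends at $i+1$ or earlier. As $j\ge i+4$, it must begin at $i\pm1$ and end at $j\pm1$. So $x$ and $y$ are middle intervals of opposite parities whose lengths differ by at most~$2$. This is impossible, since one has length $4$ and the other has length at least~$8$.
\end{proof}

Induced subgraphs of interval graphs are interval graphs, so the two lemmas give the following.

\begin{theorem}\label{thm:int}
The maximum functionality of an interval graph is exactly~$4$.
\end{theorem}

\section{Functionality in $\R^d$ is $O((\log n/\log\log n)^{d-1})$}\label{sec:up}

A \emph{bigraph} $H=(X,U,E)$ is a bipartite graph with a designated first side~$X$. A set of vertices \emph{dominates} a vertex $u$ if it contains $u$ or a neighbour of~$u$.

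\begin{definition}
Given a linear order on $X$, a \emph{cover} of $x\in X$ is a set that dominates every neighbour of $x$ and consists of vertices of $U$ and vertices of $X$ earlier than~$x$. We write $\cost(H)$ for the least $c$ such that, for every linear order on $X$, the vertices of $X$ have covers whose sizes sum to at most~$c$.
\end{definition}

If $H$ is $K_{2,2}$-free, its cost is its number of edges. The link with functionality is as follows.

\begin{lemma}\label{lem:red}
Let $G$ be the intersection graph of $n$ boxes in $\R^d$. Let $H$ be the bigraph on two copies of $V(G)$ in which intersecting boxes are adjacent. Then $\sum_{x\in V(G)}\fun(x)\le2d\cdot\cost(H)$.
\end{lemma}

\begin{proof}
Consider $2d$ orders of the boxes: by increasing $r_i$ and by decreasing $l_i$, for $i\in[d]$. Take a smallest cover of $x$ in each order, and let $S_x$ be the set of boxes other than $x$ that occur in these covers. Then $\sum_x|S_x|\le2d\cdot\cost(H)$.

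Let $(u,v)$ be a test pair for~$x$. As $v$ misses $x$, we may assume by symmetry that $r_i(x)<l_i(v)$ for some~$i$. Either $u\in S_x$, or $u$ meets a box $y\in S_x$ with $r_i(y)\le r_i(x)$. Such a box misses~$v$. In both cases the pair is resolved, so $x$ is a function of $S_x$.
\end{proof}

We use two simple rules for estimating the cost.
\begin{itemize}
\item If every edge of $H$ lies in one of the subgraphs $H_1,\dots,H_k$, then $\cost(H)\le\sum_i\cost(H_i)$. To see this, restrict the order to each subgraph and take unions of covers.
\item Splitting each vertex of one side into parts whose neighbourhoods partition its neighbourhood does not decrease the cost. To see this, replace each part occurring in a cover by the original vertex. If $X$ is the side being split, order the parts consistently with $X$ and unite the covers of the parts of~$x$. No part of $x$ is needed in the cover of another, since their neighbourhoods are disjoint.
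\end{itemize}

For points of the plane, $y\le z$ means $y_1\le z_1$ and $y_2\le z_2$. A \emph{quadrant} is a set $\{y:y\le z\}$, and $z$ is its \emph{corner}. The next lemma is the usual amortised analysis of a staircase.

\begin{lemma}\label{lem:stair}
Let $Q_1,\dots,Q_m$ be quadrants, and call $Q_k\setminus(Q_1\cup\dots\cup Q_{k-1})$ the \emph{new part} of~$Q_k$. The new parts can be partitioned into at most $2m$ products of two intervals altogether. The rest of $Q_k$ is contained in the union of a set $Y_k$ of earlier quadrants, where $\sum_k|Y_k|\le3m$.
\end{lemma}

\begin{proof}
Consider the distinct inclusion-maximal quadrants among $Q_1,\dots,Q_{k-1}$. If one of them contains $Q_k$, it forms $Y_k$, and the new part is empty. Otherwise $Q_k$ properly contains some number $s_k$ of them. These are never maximal again, so $\sum_ks_k\le m$. Each remaining maximal quadrant extends beyond $Q_k$ in exactly one coordinate, and those doing so in the same coordinate have nested intersections with~$Q_k$. So $s_k+2$ quadrants suffice for~$Y_k$. Vertical lines through the $s_k$ corners cut the new part into at most $s_k+1$ products of intervals.
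\end{proof}

In a \emph{dominance bigraph}, the vertices are represented by points of the plane, and $x\in X$ is adjacent to $u\in U$ when $u\le x$. Such a bigraph has cost at most $3|X|+|U|$: cover the $k$th vertex of $X$ by the corners of $Y_k$ and the points of $U$ in its new part. Negating the coordinates shows that the definition is symmetric in $X$ and~$U$. Incidence bigraphs of points and intervals on a line are dominance bigraphs, since $z\in[l,r]$ is equivalent to $(z,-z)\le(r,-l)$.

To pass to more coordinates we use range trees of large degree, as Chan and Har-Peled do~\cite{CH}. Fix $d\ge2$, let $n$ be sufficiently large, and put
\[
b=\lceil(\log n)^{1/(4d)}\rceil,\qquad L=\lceil\log_b2n\rceil+1 .
\]
Then $L=\Theta(\log n/\log\log n)$ and $b^{2d}\le L\le b^{4d}$. In the rest of this section all coordinates belong to $\{0,\dots,b^{L-1}-1\}$, and intervals are sets of consecutive integers. A \emph{block} is an interval $\{jb^k,\dots,(j+1)b^k-1\}$. The blocks form a $b$-ary tree with $L$ levels. A \emph{run} is a block or a union of consecutive siblings. Intervals can be decomposed in two ways.
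\begin{itemize}
\item[(D1)] Every interval is a disjoint union of at most $b$ \emph{pieces}, each an initial or final segment of a block, called its \emph{host}. At most two of the pieces differ from their hosts. (Intersect the interval with the children of the smallest block containing it; a singleton is already a block.)
\item[(D2)] Every interval is a disjoint union of at most $2L$ runs, and so of at most $2bL$ blocks. (The maximal blocks inside it form at most two runs on each level.) Every coordinate value lies in $L$ blocks and in at most $b^2L$ runs.
\end{itemize}

Suppose that one of the conditions for adjacency in a bigraph is that a number attached to a vertex of one side lies in an interval attached to a vertex of the other. For each block, take the subgraph induced by the numbers in that block and the intervals that use it in~(D2). These subgraphs contain all edges, and within each the condition holds automatically. We call this \emph{eliminating} the condition. Each number is used $L$ times and each interval at most $2bL$ times. If runs replace blocks, each interval is used at most $2L$ times and each number at most $b^2L$ times. Thus \emph{a condition can be eliminated using each vertex of a prescribed side at most $2L$ times, and each vertex of the other side at most $b^2L$ times.}

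A \emph{$(p,r)$-bigraph} is the incidence bigraph of $p$ points in the plane, no two sharing a coordinate, and $r$ rectangles, possibly repeated. Either side may be the first one. Eliminating one coordinate by blocks leaves dominance bigraphs, so every $(p,r)$-bigraph satisfies
\begin{equation}\label{eq:crude}
\cost(H)=O(Lp+bLr).
\end{equation}
If $p\le b^{8d+2}$, we can replace the coordinates by ranks and use a tree with $O(1)$ levels. Hence
\begin{equation}\label{eq:small}
\cost(H)=O(p+br)\qquad\text{if }p\le b^{8d+2}.
\end{equation}

The main task is to remove the factor $L$ from the second term of~\eqref{eq:crude}. We first do so for sparse bigraphs. Shallow cuttings play a similar role in~\cite{CH}, and the sweep below is a variant of the standard one for three-sided ranges~\cite{ASV}.

\begin{lemma}\label{lem:sparse}
A $(p,r)$-bigraph in which every point lies in at most $L^2$ rectangles has cost $O(Lp+b^2r)$.
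\end{lemma}

\begin{proof}
Let $t=bL^2$, so that $2t\le b^{8d+2}$. At most $p/b$ rectangles contain $t$ or more points, and by~\eqref{eq:crude} they contribute $O(Lp)$. Split the other rectangles by applying (D1) in the first coordinate. Group the resulting rectangles by their host and by whether the piece is initial or final, and add to each group the points whose first coordinate lies in the host. Each point is used at most $2L$ times, and there are at most $br$ rectangles. It suffices to show that a group with $p'$ points and $r'$ rectangles has cost $O(p'+br')$.

By symmetry, assume that each rectangle acts on the points of the group as a set $(-\infty,a]\times J$. Insert the points in increasing order of the first coordinate, keeping them partitioned into \emph{buckets} that are consecutive in the second coordinate. Start with one bucket, add each point to a suitable existing bucket, and replace a bucket by its two halves when it reaches $2t$ points. A \emph{container} is the set of points in a bucket when it is replaced or when the process ends. Once a split has occurred, all buckets have at least $t$ points. So there are at most $p'/t$ splits, and the containers have total size at most $3p'$.

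When exactly the points with first coordinate at most $a$ have been inserted, those in $(-\infty,a]\times J$ are consecutive in the second coordinate. There are fewer than $t$ of them, so they lie in at most two buckets, and hence in at most two containers. Assign the rectangle to these containers. Applying~\eqref{eq:small} to each container with its rectangles gives a total of $O(p'+br')$.
\end{proof}

\begin{lemma}\label{lem:rect}
Every $(p,r)$-bigraph has cost $O(Lp+b^4r)$.
\end{lemma}

\begin{proof}
Apply (D1) in both coordinates to split each rectangle into at most $b^2$ \emph{tiles}. Each tile belongs to a \emph{cell}, the product of its two hosts, and each point lies in $L^2$ cells. The tiles are of four types, according to whether their sides are initial or final segments. By symmetry it suffices to treat $r'\le b^2r$ tiles, each the intersection of its cell with a quadrant, and to prove the bound $O(Lp+b^2r')$. Fix an order on the first side.

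\medskip\noindent\emph{Case 1: the first side consists of the tiles.}
Apply Lemma~\ref{lem:stair} within each cell. The sets $Y_k$ have total size at most $3r'$ and dominate the points outside the new parts. The new parts are divided into at most $2r'$ rectangles. Those of one cell are disjoint, so Lemma~\ref{lem:sparse} applies to them. Order these rectangles consistently with their tiles, and take the covers that the lemma provides. No rectangle is needed in the cover of another rectangle of the same tile. Replacing each remaining rectangle in a cover by its tile, we dominate the points of the new parts at total cost $O(Lp+b^2r')$.

\medskip\noindent\emph{Case 2: the first side consists of the points.}
Call a point $x$ of a tile $Q$ \emph{extreme in $Q$} if $x\le y$ for every earlier point $y\in Q$.

For each block $I$ containing $x_1$, consider the earlier points $y$ with $y_1\in I$ and $y_1<x_1$. Put into the cover of $x$ the lowest such point above $x$ and the highest such point below $x$, if they exist. Do the same with the coordinates exchanged. These at most $4L$ points dominate every tile $Q\ni x$ in which $x$ is not extreme. Indeed, suppose that $Q$ contains an earlier point $y$ with, say, $y_1<x_1$, and let $I$ be its first host. One of the points chosen for $I$ has its second coordinate between $x_2$ and $y_2$, inclusive. It lies in $Q$, because the first side of $Q$ is an initial segment of $I$ containing~$x_1$.

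For the remaining incidences, fix a cell with $k$ tiles, and let $W$ be the set of points extreme in at least one of them. Define a forest on $W$: the parent of $y$ is the earliest $x\in W$ that is later than $y$ and satisfies $x\le y$, if there is one. For every tile $Q$ of the cell,
\begin{equation}\label{eq:anc}
\text{if $x$ is extreme in $Q$, then $x$ is an ancestor of every earlier point $y\in W\cap Q$.}
\end{equation}
Indeed, $x\le y$, so $y$ has a parent $y'$ which is no later than~$x$. Since $y'\le y$, we have $y'\in Q$, and we can repeat the argument until $x$ is reached.

The earliest point of a tile is extreme in it. Call a vertex of the forest \emph{special} if it is the earliest point of a tile of the cell or has at least two children. By~\eqref{eq:anc}, every leaf is the earliest point of a tile, so there are at most $2k$ special vertices. Delete the edges from special vertices to their children. What remains is a collection of paths, in each of which the earliest vertex is the only special one. So there are at most $2k$ paths. Every deleted edge joins the latest vertex of a path to its parent, so at most $2k$ edges were deleted. For a path $\pi$ with earliest vertex $f_\pi$ and latest vertex $g_\pi$, let
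\[
T_\pi=\{z:g_\pi\le z\le f_\pi\}.
\]
This rectangle lies in the cell and contains all vertices of~$\pi$. It has two further properties.

First, \emph{if $x\in\pi$ is extreme in a tile $Q$ of the cell, then $T_\pi\subseteq Q$.} The earliest point $y$ of $Q$ is special, and by~\eqref{eq:anc} it is $x$ or a descendant of~$x$. Hence $y$ is $f_\pi$ or a descendant of $f_\pi$. So $f_\pi\le y$, which gives $T_\pi\subseteq Q$.

Second, \emph{the rectangles $T_\pi$ of one cell are disjoint.} Suppose that $T_\pi$ meets $T_\sigma$, where $g_\sigma$ is earlier than~$g_\pi$. Then $g_\sigma\le f_\pi$. Choose a tile $Q$ of the cell in which $g_\pi$ is extreme. It contains $f_\pi$, and hence $g_\sigma$. By~\eqref{eq:anc}, $g_\pi$ is an ancestor of~$g_\sigma$. As $g_\sigma\notin\pi$, it follows that $f_\pi$ is a proper ancestor of $g_\sigma$. Thus $f_\pi\le g_\sigma$ and $f_\pi\ne g_\sigma$, a contradiction.

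We can therefore apply Lemma~\ref{lem:sparse} to all the points and the at most $2r'$ rectangles $T_\pi$ of all cells. In the resulting cover of $x$, replace each rectangle $T_\pi$ by $f_\pi$ if $f_\pi$ is earlier than $x$, and discard it otherwise. Add the children of $x$ in every forest in which $x$ is special, and every tile whose earliest point is~$x$. The total size is $O(Lp+b^2r')$.

To check that this completes the covers, let $x$ be extreme in $Q$, and let $\pi$ be its path in the cell of~$Q$. If $x$ is the earliest point of $Q$, then $Q$ itself was added. Otherwise, if $x$ is special, one of its children lies on the forest path from the earliest point of $Q$ to $x$, and so belongs to~$Q$. If $x$ is not special, then $f_\pi$ is earlier than $x$, so the cover contains an earlier point of $T_\pi\subseteq Q$.
\end{proof}

\begin{lemma}\label{lem:seg}
The intersection bigraph of $n$ horizontal and $n$ vertical segments has cost $O(Ln)$.
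\end{lemma}

\begin{proof}
Apply (D1) to every segment, and call a piece \emph{full} if it equals its host. For a block $I$, the horizontal segments having $I$ as a full piece and the vertical segments with first coordinate in $I$ induce an incidence bigraph of points and intervals. These bigraphs use each horizontal segment at most $b$ times and each vertical one $L$ times, so their total cost is $O(Ln)$. Full pieces of vertical segments are treated symmetrically.

Group the remaining intersections by the hosts of the two pieces involved and by whether each piece is initial or final. A segment has at most two pieces that are not full, and its constant coordinate lies in $L$ blocks, so it takes part in at most $4L$ groups. Within a group, intersection is decided by one inequality in each coordinate. After changing signs this is a dominance bigraph, so the total cost is again $O(Ln)$.
\end{proof}

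\begin{theorem}\label{thm:up}
For every fixed $d\ge2$, we have $f_d(n)=O\big((\log n/\log\log n)^{d-1}\big)$.
\end{theorem}

\begin{proof}
Take $n$ boxes, whose endpoints in each coordinate may be assumed to be $0,\dots,2n-1$, and let $H$ be as in Lemma~\ref{lem:red}. Two intervals meet exactly when one contains the right endpoint of the other. So $H$ is a union of $2^d$ bigraphs, each defined by choosing for every $i$ one of the conditions
\[
r_i(x)\in[l_i(u),r_i(u)],\qquad r_i(u)\in[l_i(x),r_i(x)] .
\]
If $d=2$ and the two conditions are of different kinds, Lemma~\ref{lem:seg} bounds the cost by $O(Ln)$. In all other cases two of the conditions are of the same kind, and in those two coordinates one side consists of points and the other of rectangles. Eliminate the other $d-2$ conditions one at a time, always prescribing the side of the points. By Lemma~\ref{lem:rect}, the cost is
\[
O\big(L\cdot(2L)^{d-2}n+b^4\cdot(b^2L)^{d-2}n\big)=O\big((L+b^{2d})L^{d-2}n\big)=O(L^{d-1}n).
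\]
By Lemma~\ref{lem:red}, the average functionality of a vertex is $O(L^{d-1})$. The same argument applies to every induced subgraph, which proves the theorem.
\end{proof}

\section{The upper bound is tight in every dimension}\label{sec:low}

We need a $K_{2,2}$-free incidence structure with far fewer boxes than points. Structures of this kind go back to Chazelle~\cite{Cha}; see also~\cite{Tom}. We give an explicit version, whose point set is the polynomial form of Faure's construction~\cite{Fau}.

\begin{lemma}\label{lem:net}
Let $d,m\ge2$, let $K=\binom{m+d-2}{d-1}$, let $q\ge d$ be a prime, and put $M=q^m$. There are a set $P\subseteq[M]^d$ of $M$ points, no two sharing a coordinate, and a family $\mathcal R$ of $KM/q$ boxes with endpoints in $[M]$, such that every point lies in exactly $K$ boxes and any two points lie in at most one common box.
\end{lemma}

\begin{proof}
Fix distinct $\alpha_1,\dots,\alpha_d\in\mathbb F_q$. To a polynomial $f\in\mathbb F_q[z]$ of degree less than $m$, assign the point whose $i$th coordinate is $1+\sum_kc_kq^{m-1-k}$, where $f=\sum_{k=0}^{m-1}c_k(z-\alpha_i)^k$ and $0\le c_k<q$. Each coordinate is a bijection onto $[M]$, and the $i$th one maps every residue class modulo a power of $z-\alpha_i$ onto an interval of integers.

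There are $K$ polynomials $g=\prod_i(z-\alpha_i)^{e_i}$ of degree $m-1$. An affine line $f+\mathbb F_qg$ is the intersection of the residue classes of $f$ modulo the factors $(z-\alpha_i)^{e_i}$, so its points are exactly those lying in some box. Take one such box for each line. The polynomials $g$ are distinct and monic, so they give $K$ different directions, with $M/q$ lines in each. Finally, two points lie on at most one line.
\end{proof}

\begin{theorem}\label{thm:low}
For every fixed $d\ge2$, we have $f_d(n)=\Omega\big((\log n/\log\log n)^{d-1}\big)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:net} with a prime $q$ such that $8K^3\le q\le16K^3$. We construct at most $8KM$ boxes, each of functionality at least $K/2$. They are called needles, plates and connectors. The test pairs for a needle will consist of plates, those for a plate of connectors, and those for a connector of needles. Put
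\[
s=4K|\mathcal R|,\qquad\eps=\frac1{4s},\qquad W=2KM+1 .
\]
By the choice of $q$, we have $2Ks\le M$. The indices $c$ and $j$ below range over $0,\dots,2K-1$.
\begin{itemize}
\item For $p\in P$, the \emph{needle} $Z(p,c)$ has first side $[0,cM+p_1]$. Its second side is $[p_2-\eps,p_2]$ if $c$ is even, and $\{p_2\}$ if $c$ is odd. For $i\ge3$, its $i$th side is $\{p_i\}$.
\item For $R\in\mathcal R$, the \emph{plates} $A(R,c)$ and $A'(R,c)$ have first sides
\[
[\,cM+l_1(R),W\,]\qquad\text{and}\qquad[\,cM+r_1(R)+1,W\,].
\]
Number the plates $1,\dots,s$ so that $A(R,c)$ and $A'(R,c)$ are always consecutive. If plate $k$ comes from $R$, its second side is $[h_k,r_2(R)]$, where $h_k=l_2(R)-2k\eps$. Its remaining sides are those of~$R$.
\item Choose distinct points $p(k,j)\in P$ for all $k\in[s]$ and all $j$, in such a way that the second coordinate $p_2(k,j)$ increases with $j$ for each~$k$. The \emph{connector} $C(k,j)$ has second side $[\eps-p_2(k,j),h_k]$ if $j$ is even, and $[\eps-p_2(k,j),h_k-\eps]$ if $j$ is odd. All its other sides are $[0,W]$.
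\end{itemize}
Finally, add the reflections of all these boxes in the hyperplane $z_2=0$. The total number of boxes is $2(2KM+s+2Ks)\le8KM$. Unreflected needles and plates lie in the half-space $z_2>0$. The numbers $h_k$ are distinct multiples of $2\eps$, and each interval $[h_k-\eps,h_k]$ is contained in $(a-1,a-2\eps]$ for some positive integer~$a$.

For each box $x$ we give $K$ disjoint test pairs such that no vertex resolves more than two of them. By symmetry there are three cases.

\medskip\noindent\emph{Case 1: $x$ is plate number $k$.}
Take the pairs $(C(k,j),C(k,j+1))$ with $j$ even. Their only non-empty gaps are in the second coordinate. The upper gap is $(h_k-\eps,h_k]$, and $x$ is the only box whose second side begins there. The lower gaps are pairwise disjoint. Thus a vertex resolves at most one pair by belonging to it, and at most one through a gap.

\medskip\noindent\emph{Case 2: $x$ is the reflection of $C(k,j)$.}
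Let $p=p(k,j)$, so that $r_2(x)=p_2-\eps$. Take the pairs $(Z(p,c),Z(p,c+1))$ with $c$ even. Each has two non-empty gaps. The lower gap in the second coordinate is $[p_2-\eps,p_2)$, and $x$ is the only box whose second side ends there. The upper gaps in the first coordinate, $(cM+p_1,(c+1)M+p_1]$, are pairwise disjoint. We conclude as in Case~1.

\medskip\noindent\emph{Case 3: $x=Z(p,c)$.}
Take the pairs $(A(R,c),A'(R,c))$ for the $K$ boxes $R$ containing~$p$. Each has two non-empty gaps, namely its lower gaps in the first two coordinates. Those in the second coordinate are pairwise disjoint, since they are distinct half-open intervals between consecutive multiples of~$2\eps$.

Suppose that a box $y\ne x$ meets $A(R,c)$ or $A'(R,c)$, and that $r_1(y)$ lies in the other gap, $[cM+l_1(R),cM+r_1(R)+1)$. Since $r_1(y)<W$ and $y$ meets the half-space $z_2>0$, it is an unreflected needle $Z(p',c')$. The position of $r_1(y)$ gives $c'=c$ and $l_1(R)\le p'_1\le r_1(R)$, and intersection in the other coordinates then gives $p'\in R$. As $p'\ne p$, this happens for at most one $R$ containing~$p$. A needle belongs to none of the pairs, so again no vertex resolves more than two of them.

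\medskip
By Lemma~\ref{lem:test}, every vertex has functionality at least $K/2$. We have $m^{d-1}/(d-1)!\le K\le m^{d-1}$, so for large $m$ the number of boxes is at most $8K(16K^3)^m\le m^{4dm}$. Given a large $n$, take $m=\lfloor\log n/(4d\log\log n)\rfloor$. Then $m^{4dm}\le n$, and adding isolated boxes gives an $n$-vertex graph of functionality at least $K/2=\Omega(m^{d-1})$.
\end{proof}

Theorems~\ref{thm:int}, \ref{thm:up} and~\ref{thm:low} combine into a single statement.

\begin{corollary}\label{cor:all}
For every fixed $d\ge1$, the maximum functionality of an $n$-vertex box intersection graph in $\R^d$ is $\Theta\big((\log n/\log\log n)^{d-1}\big)$.
\end{corollary}

\section{Conclusion}\label{sec:con}

Table~\ref{tab} compares our bounds with those of Dallard et al.

\begin{table}[h]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\R^1$ & $\R^2$ & $\R^d$, $d\ge3$\\ \hline
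Dallard et al.~\cite{DLMSZ} & at most $8$ & open & $\Omega(\log n/\log\log n)$\\ \hline
Theorem~\ref{thm:int}, Corollary~\ref{cor:all} & exactly $4$ & $\Theta(\log n/\log\log n)$ & $\Theta((\log n/\log\log n)^{d-1})$\\ \hline
\end{tabular}
\caption{The maximum functionality of an intersection graph of $n$ boxes, for large $n$.}\label{tab}
\end{table}

For $d\ge2$ we have determined $f_d(n)$ only up to a factor depending on $d$, and we do not know whether its ratio to $(\log n/\log\log n)^{d-1}$ converges. For $d=1$, the graph of Lemma~\ref{lem:example} is very large, and it would be interesting to find the smallest interval graph of functionality~$4$. Finally, the construction of Section~\ref{sec:low} uses boxes of many different shapes. Theorem~\ref{thm:up} also applies to unit boxes, but we have not determined the order of growth for that subclass.

\begin{thebibliography}{9}

\bibitem{AAL}
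B.~Alecu, A.~Atminas and V.~Lozin. Graph functionality. \emph{J. Combin. Theory Ser. B} 147 (2021), 139--158.

\bibitem{ASV}
L.~Arge, V.~Samoladas and J.~S.~Vitter. On two-dimensional indexability and optimal range search indexing. In \emph{Proc. PODS 1999}, 346--357.

\bibitem{CH}
T.~M.~Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. In \emph{Proc. SODA 2023}; arXiv:2112.14829.

\bibitem{Cha}
B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM} 37 (1990), 200--212.

\bibitem{DLMSZ}
C.~Dallard, V.~Lozin, M.~Milani\v{c}, K.~\v{S}torgel and V.~Zamaraev. Functionality of box intersection graphs. \emph{Results Math.} 79 (2024), article 48; arXiv:2301.09493.

\bibitem{DFOPSV}
P.~Dvo\v{r}\'ak, L.~Folwarczn\'y, M.~Opler, P.~Pudl\'ak, R.~\v{S}\'amal and T.~A.~Vu. Bounds on functionality and symmetric difference -- two intriguing graph parameters. In \emph{Proc. WG 2023}; arXiv:2302.11862.

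\bibitem{Fau}
H.~Faure. Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$). \emph{Acta Arith.} 41 (1982), 337--351.

\bibitem{Tom}
I.~Tomon. Coloring lines and Delaunay graphs with respect to boxes. arXiv:2301.10129.

\end{thebibliography}

\end{document}
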